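\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Ainf}{\mathbf{A}_\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
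\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Near cloaking of arbitrary order for the full Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Kang, Lee, Lim and Yu showed that an electromagnetic near cloak with regularization parameter $\rho$ has scattering amplitude $o(\rho^{2N+1})$, provided that it is built from a so-called S-vanishing structure of order $N$. We decide whether such structures exist. For every $N$ we construct one with positive, scalar, piecewise constant, frequency independent parameters. The resulting cloak has scattering amplitude $O(\rho^{2N+3})$, uniformly on bounded frequency bands. The structure consists of concentric layers and finitely many insulated wires. We also prove that radial symmetry has to be broken: no radial structure is S-vanishing of order two, and the best rate for radial structures is exactly $\rho^5$.
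\end{abstract}

\section{Introduction}

Transformation optics hides a region by pushing the surrounding medium forward under a map that opens a point into a ball \cite{GLU,PSS}. The material so obtained is singular. In near cloaking one opens a ball of small radius $\rho$ instead \cite{KSVW}, and the cloak scatters like a body of size $\rho$. For the Maxwell equations its visibility is of order $\rho^3$; see \cite{BL,NT}.

Ammari, Kang, Lee and Lim \cite{AKLL1,AKLL2} proposed to reduce the visibility by coating the small ball before changing variables. With Yu, they treated the Maxwell equations in \cite{AKLLY}. The main theorem there concerns a perfectly conducting ball coated by concentric layers. If the layers form an \emph{S-vanishing structure of order $N$ at low frequencies}, then the cloak has scattering amplitude $o(\rho^{2N+1})$. The existence of such layers is a hypothesis, supported by a numerical computation for $N=2$.

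For the conductivity equation, the corresponding existence problem was solved by Sun and Deng \cite{SD}. Deng, Liu and Tao \cite{DLT} obtained noncircular examples in the plane, and Gemida and Lim \cite{GL} used the radial ones to design cloaking laminates. These results are static. For waves one must also cancel the corrections in powers of the frequency, with materials that do not depend on it. To our knowledge, existence has remained open for the Maxwell equations for every $N\ge2$. The same question is left open for elastic waves in \cite{AAHWY}.

In this paper we settle the problem and remove the hypothesis from the theorem of \cite{AKLLY}. The answer has two parts, collected in Theorem \ref{thm:main}. First, concentric layers cannot satisfy the hypothesis for any $N\geq2$, whatever their number, thickness and contrast. Every radial coating, even an anisotropic one, leaves a scattering amplitude of size at least $c\rho^5$, and one layer attains this rate. Second, S-vanishing structures of every order do exist once radial symmetry is dropped. All the other requirements of \cite{AKLLY} are kept: the core is the perfectly conducting unit ball, the coating lies in $1<|x|<2$, and its parameters are positive, scalar, piecewise constant and independent of $\rho$ and of the frequency. The cloak then has scattering amplitude $O(\rho^{2N+3})$.

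The first part follows from a Lyapunov function that couples the two polarizations. For the second we use thin wires in insulating sleeves. Such a wire responds to the line integral of the field along it, and we show that these responses can balance all low frequency coefficients up to a given order. Several ingredients have earlier sources. Nonlocal effects of thin fibres go back to Khruslov \cite{Kh} and were used systematically by Camar-Eddine and Seppecher \cite{CS}; see also the electromagnetic circuits of Milton and Seppecher \cite{MS}. The approximation of a transformation medium by isotropic layers is due to Greenleaf, Kurylev, Lassas and Uhlmann \cite{GKLU}; see \cite{GT} for the Maxwell equations. Fixed point arguments giving exact cancellation of finitely many far-field data appear in \cite{BCN,SD}.

Section 2 fixes the notation for multipoles. Section 3 gives formulas for the scattering coefficients and reduces the problem to finitely many equations. In Section 4 we prove the obstruction for radial structures and construct S-vanishing structures of all orders. Section 5 contains the cloaking theorem.

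\section{Multipole solutions to the Maxwell equations}

A \emph{structure} is a pair $(\mu,\epsilon)$ of measurable, real symmetric, bounded and uniformly positive definite matrix functions on $\{|x|>1\}$, equal to the identity for $|x|>2$. We write $\bH$ for $i$ times the physical magnetic field. The time-harmonic Maxwell equations with a perfectly conducting core are then
\begin{equation}\label{maxwell}
\nabla\times\bE=\omega\mu\bH,\quad \nabla\times\bH=\omega\epsilon\bE\quad\text{for }|x|>1,\qquad x\times\bE=0\quad\text{for }|x|=1 .
\end{equation}
Scattered fields satisfy the Silver--M\"uller condition. By Rellich's lemma they are determined in $|x|>2$ by the incident field. For $\bE^i=\mathbf c\,e^{i\omega\theta\cdot x}$, with $|\mathbf c|=|\theta|=1$ and $\mathbf c\cdot\theta=0$, the scattering amplitude is defined as in \cite{AKLLY} by
$$
\bE-\bE^i=\frac{e^{i\omega|x|}}{\omega|x|}\,\Ainf[\mu,\epsilon,\omega](\mathbf c,\theta;\hat x)+o(|x|^{-1}),\qquad \hat x=x/|x| .
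$$
We denote by $\|\Ainf\|$ the supremum of $|\Ainf|$ over $\mathbf c,\theta,\hat x$.

We normalize the multipoles so that they have static limits. Put
$$
\mathsf j_n(z)=\frac{(2n+1)!!}{z^n}j_n(z),\qquad
\mathsf h_n(z)=\frac{iz^{n+1}}{(2n-1)!!}h^{(1)}_n(z)
=e^{iz}\sum_{k=0}^n\frac{(-iz)^k}{k!}\prod_{l<k}\frac{2n-2l}{2n-l}.
$$
Both functions are entire, equal to $1$ at $0$, and bounded by $e^{2|z|}$. Hence, on bounded sets and uniformly in $n$, they are $1+O(z)$ and have bounded derivatives. The function $\mathsf j_n$ is even, and none of its even Taylor coefficients vanishes. Let $Y_{nm}$, $n\ge1$, $|m|\le n$, be real orthonormal spherical harmonics. With $r=|x|$, set
$$
\bM_{nm}=\nabla\times\big(x\,r^n\mathsf j_n(\omega r)Y_{nm}\big),\qquad
\bM^+_{nm}=\frac{\nabla\times\big(x\,r^{-n-1}\mathsf h_n(\omega r)Y_{nm}\big)}{n(n+1)(2n+1)},
$$
and $\bN_{nm}=\nabla\times\bM_{nm}$, $\bN^+_{nm}=\nabla\times\bM^+_{nm}$.

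An index $A$ consists of $n=n_A$, $m$ and a polarization, TE or TM. The regular multipoles are
$$
\bU_A=(\bE_A,\bH_A)=\begin{cases}(\omega\bM_{nm},\bN_{nm})&\text{for TE},\\ (\bN_{nm},\omega\bM_{nm})&\text{for TM}.\end{cases}
$$
The radiating multipoles $\bV_A$ are defined in the same way from $\bM^+_{nm}$ and $\bN^+_{nm}$. For complex $|\omega|\le1$ and $1\le r\le2$,
\begin{equation}\label{size}
|\bU_A|\le Cn_A^Cr^{n_A},\qquad |\bV_A|\le Cn_A^Cr^{-n_A}.
\end{equation}
With $h_{nm}=r^nY_{nm}$ we have
\begin{equation}\label{MN}
\begin{gathered}
\bM_{nm}=\mathsf j_n(\omega r)\nabla h_{nm}\times x,\qquad x\cdot\bN_{nm}=n(n+1)\mathsf j_n(\omega r)h_{nm},\\
\bN_{nm}|_{\omega=0}=(n+1)\nabla h_{nm}.
\end{gathered}
\end{equation}
Since $x\cdot\bM_{nm}=0$, these formulas give the following fact.

\begin{lemma}\label{lem:indep}
The coefficients of $\omega^{2l}$ in $\bM_{nm}$ and in $\bN_{nm}$, for all $l\geq0$ and all $n,m$, are divergence-free polynomial fields, and together they are linearly independent.
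\end{lemma}

Throughout, $\Omega$ is a fixed ball of radius $1/8$ whose centre is at distance $7/4$ from the origin. We write $\la\cdot,\cdot\ra$ for the \emph{bilinear} $L^2(\Omega)$ pairing. Let $\cH$ be the space of divergence-free fields in $L^2(\Omega)^3$, and let $\Pi$ be the orthogonal projection onto $\cH$.

Let $g_\omega=e^{i\omega r}/(4\pi r)$. For a source $\bp=(\bP,\bQ)\in L^2(\Omega)^6$, the radiating solution of $\nabla\times\bE=\omega(\bH+\bQ)$, $\nabla\times\bH=\omega(\bE+\bP)$ in $\RR^3$ is
\begin{equation}\label{free}
\begin{aligned}
\bE&=(\omega^2+\nabla\nabla\cdot)\,g_\omega*\bP+\omega\nabla\times g_\omega*\bQ,\\
\bH&=(\omega^2+\nabla\nabla\cdot)\,g_\omega*\bQ+\omega\nabla\times g_\omega*\bP.
\end{aligned}
\end{equation}
In our normalization, the addition theorem (see \cite[Chapter 6]{CK} or \cite[Section 2]{AKLLY}) says that this field equals
\begin{equation}\label{addition}
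\sum_A\la\bp,\bU_A\ra\bV_A\quad\text{for }r>\tfrac{15}8,\qquad
\sum_A\la\bp,\bV_A\ra\bU_A\quad\text{for }r<\tfrac{13}8 .
\end{equation}
Let $\cG_\omega\bp$ be the restriction to $\Omega$ of \eqref{free} minus its value at $\omega=0$. The kernel of $\cG_\omega$ is weakly singular, so $\cG_\omega=\sum_{j\ge1}\omega^j\cG^{(j)}$ is an entire series of compact operators. The operator $\cG_\omega$ is symmetric. Its range lies in $\cH^2$, because $(\Delta+\omega^2)g_\omega=\Delta g_0$. Consequently $\cG_\omega=\Pi\cG_\omega=\cG_\omega\Pi$.

\section{Scattering coefficients of a structure}

The \emph{scattering coefficients} $W_{AB}(\omega)$ are defined by writing the scattered field for the incident field $\bU_B$ as $\sum_AW_{AB}\bV_A$ in $|x|>2$. Put
$$
T_{AB}=\gamma_{n_A}\gamma_{n_B}\,\omega^{n_A+n_B+1}W_{AB},\qquad \gamma_n=\frac1{\sqrt{n(n+1)}\,(2n+1)!!}.
$$
Then $I+2iT$ is the scattering matrix in the orthonormal basis of vector spherical harmonics. We use two standard facts about it; see \cite{CK}. Since the structure is lossless, conservation of the energy flux gives
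\begin{equation}\label{unitary}
T-T^*=2i\,T^*T\qquad(\omega>0).
\end{equation}
Up to unimodular factors, the numbers $4\pi T_{AB}$ are the coefficients of $\Ainf$ in vector spherical harmonics. Those of degree $n$ are bounded by $Cn^{1/2}$, so
\begin{equation}\label{amp}
c\sup_{A,B}|T_{AB}|\le\|\Ainf\|\le C\sum_{A,B}(n_An_B)^{1/2}|T_{AB}| .
\end{equation}

\begin{definition}
A structure is \emph{S-vanishing of order $N$ at low frequencies} if $\|\Ainf[\mu,\epsilon,\omega]\|=o(\omega^{2N+1})$ as $\omega\to0$.
\end{definition}

For concentric layers, \eqref{amp} and Lemma \ref{lem:mie} below show that this means $T_{AA}=o(\omega^{2N+1})$ for $n_A\le N$. That is the condition of \cite{AKLLY}.

\subsection{Radial structures}

A structure is \emph{radial} if $\epsilon=\epsilon_r(r)\,\hat x\otimes\hat x+\epsilon_t(r)(I-\hat x\otimes\hat x)$, and likewise for $\mu$. In this case $W_{AB}=w_A\delta_{AB}$. The field $\bE$ (for TE) or $\bH$ (for TM) is a multiple of $u(r)\nabla Y_{nm}\times\hat x$, and \eqref{maxwell} becomes
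\begin{equation}\label{ode}
u'=av,\qquad v'=\big(n(n+1)b-\omega^2c\big)u ,
\end{equation}
where
\begin{align*}
(a,b,c)&=\big(\mu_t,(r^2\mu_r)^{-1},\epsilon_t\big),& (u,v)(1)&=(0,1)&&\text{for TE},\\
(a,b,c)&=\big(\epsilon_t,(r^2\epsilon_r)^{-1},\mu_t\big),& (u,v)(1)&=(1,0)&&\text{for TM}.
\end{align*}
Suppose that there is vacuum for $r>R$, where $R\le2$. Matching with $\phi_n=r^{n+1}\mathsf j_n(\omega r)$ and $\psi_n=r^{-n}\mathsf h_n(\omega r)$ gives
\begin{equation}\label{mie}
w_A=-n(n+1)(2n+1)\,\frac{\phi_n'u-\phi_nv}{\psi_n'u-\psi_nv}\bigg|_{r=R}.
\end{equation}
The coefficients $w_A^\delta$ of a bare conducting ball of radius $\delta\le1$ are given by \eqref{mie} with $R=\delta$ and $(u,v)=(0,1)$ or $(1,0)$.

\begin{lemma}\label{lem:mie}
The $w_A$ are holomorphic in a disc $|\omega|<\omega_0$ that depends only on upper bounds for $\mu$ and $\epsilon$. There,
$$
|w_A|\le Cn_A^3R^{2n_A+1}
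$$
with an absolute constant $C$, and $w_A(-\omega)=\overline{w_A(\omega)}$ for real $\omega$. The same holds for $w_A^\delta$, with $R=\delta$ and an absolute $\omega_0$.
\end{lemma}

\begin{proof}
For small $\omega_0$ we have $|\omega|^2c\le n(n+1)b/4$ for all $n$. Then
$$
(v\bar u)(R)=\int_1^R\Big(a|v|^2+\big(n(n+1)b-\omega^2c\big)|u|^2\Big)dr
$$
lies in the sector $|\arg z|\le\pi/6$. For the bare ball, $v\bar u=0$. Moreover, $\psi_n'/\psi_n=-(n/R)(1+O(\omega))$ at $r=R$, uniformly in $n$. So the denominator in \eqref{mie} has modulus at least $C^{-1}R^{-n}(n|u|/R+|v|)$. The numerator has modulus at most $CR^{n+1}(n|u|/R+|v|)$. The symmetry follows from $\mathsf h_n(-z)=\overline{\mathsf h_n(z)}$ for real $z$.
\end{proof}

The next lemma makes the unit ball imitate a small one by means of isotropic layers, in the manner of \cite{GKLU}.

\begin{lemma}\label{lem:layers}
Let $0<\delta<1$ and $R=5/4$. There are scalar, piecewise constant radial structures $\mu=\epsilon=\sigma_l(r)$, $l\geq1$, bounded uniformly in $l$ and equal to $1$ for $r>R$, with the following property. On a disc about $\omega=0$ independent of $A$, their coefficients $w_A^{(l)}$ converge uniformly to $w_A^\delta$ as $l\to\infty$, for each $A$.
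\end{lemma}

\begin{proof}
Let $f$ be the increasing affine map from $[1,R]$ onto $[\delta,R]$. Then $0<f/r\le1\le f'$. Hence $\sigma_\pm=f'\pm(f'^2-f^2/r^2)^{1/2}$ are positive and continuous. Their mean is $f'$, and the mean of their reciprocals is $r^2f'/f^2$.

Divide $[1,R]$ into $l$ equal intervals. On the two halves of each, let $\sigma_l$ take the values of $\sigma_+$ and $\sigma_-$ at its left endpoint. For both polarizations, $(a,b,c)$ converges weakly-$*$ to $(f',f'/f^2,f')$. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, the solutions of \eqref{ode} converge to those of the limit system, locally uniformly in $\omega$. In the variable $f$, the limit system is the vacuum system on $[\delta,R]$. Now use \eqref{mie} and the lower bound for its denominator.
\end{proof}

\subsection{A radial structure with an inclusion}

Let $\sigma$ be a scalar function, bounded between positive constants and equal to $1$ outside $\Omega$. For $\bF\in\cH$, let $u\in\dot H^1(\RR^3)$ solve $\nabla\cdot(\sigma\nabla u+(\sigma-1)\bF)=0$, and set
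$$
\cP_\sigma\bF=\Pi\big[(\sigma-1)(\bF+\nabla u)\big].
$$
By solving an exterior Neumann problem, we can extend any $\bF\in\cH$ to a divergence-free field in $L^2(\RR^3)^3$ of comparable norm. For any such extensions of $\bF,\bG\in\cH$, the flux $\bD^*=\sigma(\bF+\nabla u)$ is divergence-free, and
\begin{equation}\label{flux}
\la\cP_\sigma\bF,\bG\ra=\int_{\RR^3}(\bD^*-\bF)\cdot\bG .
\end{equation}
Thus $\cP_\sigma$ is real and symmetric. For real $\bF$, the Dirichlet and Thomson principles give
\begin{equation}\label{var}
\begin{aligned}
\la\cP_\sigma\bF,\bF\ra&=\min_u\int_{\RR^3}\big(\sigma|\bF+\nabla u|^2-|\bF|^2\big)\\
&=\max_{\nabla\cdot\bD=0}\int_{\RR^3}\big(2\bD\cdot\bF-\sigma^{-1}|\bD|^2-|\bF|^2\big),
\end{aligned}
\end{equation}
with the maximum attained at $\bD^*$. In particular $\|\cP_\sigma\|\le C\sup\sigma$, with $C$ independent of the lower bound for $\sigma$. The operator $\cP_\sigma$ depends continuously on $\sigma$ in the $L^\infty$ norm.

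Consider now a radial structure with $R=5/4$ and coefficients $w_A$. Replace the vacuum in $\Omega$ by a scalar permittivity $\sigma_E$ and a scalar permeability $\sigma_H$. Put $\cP=\operatorname{diag}(\cP_{\sigma_E},\cP_{\sigma_H})$ and
$$
\cS_\omega\bp=\sum_Aw_A\la\bp,\bV_A\ra\bV_A,\qquad \widehat\bU_A=\bU_A+w_A\bV_A .
$$
The series converges in operator norm on $\cH^2$, by \eqref{size} and Lemma \ref{lem:mie}, since $5/4<13/8$.

\begin{prop}\label{prop:W}
Suppose that $\|(\cG_\omega+\cS_\omega)\cP\|\le1/2$ in a complex disc about $\omega=0$. Then, for small $\omega>0$,
\begin{equation}\label{W}
W_{AB}=w_A\delta_{AB}+\big\la\cP\big(I-(\cG_\omega+\cS_\omega)\cP\big)^{-1}\widehat\bU_B,\widehat\bU_A\big\ra .
\end{equation}
The right-hand side is holomorphic near $0$, bounded by $C^{n_A+n_B}$, and symmetric in $A,B$. For real $\omega$, its real part is even if $A$ and $B$ have the same polarization, and odd otherwise.
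\end{prop}

\begin{proof}
Let $\bX=(\bF_1,\bF_2)\in\cH^2$ solve $\bX=\widehat\bU_B+(\cG_\omega+\cS_\omega)\cP\bX$. Let $u_1,u_2$ be the potentials in the definitions of $\cP_{\sigma_E}\bF_1$ and $\cP_{\sigma_H}\bF_2$, and put
$$
\bp=\big((\sigma_E-1)(\bF_1+\nabla u_1),\,(\sigma_H-1)(\bF_2+\nabla u_2)\big).
$$
Then $\Pi\bp=\cP\bX$, and in $\Omega$ the field \eqref{free} equals $(\nabla u_1,\nabla u_2)+\cG_\omega\cP\bX$.

Add $\bU_B$ to this field. By \eqref{addition}, the sum equals $\sum_A(\delta_{AB}+\la\cP\bX,\bV_A\ra)\bU_A$ near the radial structure, which therefore scatters it into
$$
\sum_Aw_A\big(\delta_{AB}+\la\cP\bX,\bV_A\ra\big)\bV_A .
$$
The total field in $\Omega$ is thus $\bX+(\nabla u_1,\nabla u_2)$, and its polarization is $\bp$. So the total field solves \eqref{maxwell}. Reading off the coefficient of $\bV_A$ in $|x|>2$ gives \eqref{W}.

Holomorphy, the bound and the symmetry are clear from \eqref{W}. For real $\omega$, let $\iota(\bE,\bH)=(\bar\bE,-\bar\bH)$. This map commutes with $\cP$ and conjugates $\cG_\omega+\cS_\omega$ into $\cG_{-\omega}+\cS_{-\omega}$. Also $\iota\widehat\bU_A(\omega)=\varsigma_A\widehat\bU_A(-\omega)$, where $\varsigma_A=-1$ for TE and $\varsigma_A=1$ for TM. Hence $W_{AB}(-\omega)=\varsigma_A\varsigma_B\overline{W_{AB}(\omega)}$.
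\end{proof}

Fix $N\geq1$ and let $L=2N+2$. Let $\cV$ be the space of symmetric matrices $(K_{AB})_{n_A,n_B\le L}$ whose entries are real polynomials in $\omega$ modulo $\omega^L$, even for equal polarizations and odd for different ones. We fix a Euclidean norm on this finite-dimensional space. By Proposition \ref{prop:W}, the real parts of the Taylor coefficients of $W$ define an element $[W]\in\cV$.

\begin{lemma}\label{lem:jet}
In the situation of Proposition \ref{prop:W}, if $[W]=0$, then $\|\Ainf\|=O(\omega^{2N+3})$.
\end{lemma}

\begin{proof}
Since $|W_{AB}|\le C^{n_A+n_B}$, we have $T=\sum_{j\ge3}T^{(j)}\omega^j$ near $0$, with convergence in the norm on the right of \eqref{amp}. The hypothesis gives $\operatorname{Re}T^{(j)}=0$ for $j\le2N+2$. Suppose that the first nonzero coefficient $T^{(j)}$ has $j\le 2N+2$. As $T$ is symmetric, \eqref{unitary} reads $\operatorname{Im}T=T^*T=O(\omega^{2j})$. Hence $\operatorname{Im}T^{(j)}=0$ as well, a contradiction. The claim follows from \eqref{amp}.
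\end{proof}

\section{S-vanishing structures}

\subsection{The obstruction for radial structures}

\begin{theorem}\label{thm:radial}
For every radial structure there is $c>0$ such that $\|\Ainf[\mu,\epsilon,\omega]\|\ge c\,\omega^5$ for small $\omega>0$. In particular, no radial structure is S-vanishing of order $N\ge2$. For the single layer $\mu=17/14$, $\epsilon=7/10$ in $1<r<2$, one has $\|\Ainf\|=O(\omega^5)$.
\end{theorem}

The single layer is the classical cancellation of the two dipoles; see \cite{AE}. The lower bound rests on the following inequality.

\begin{lemma}\label{lem:circle}
Let
\begin{align*}
Z(\alpha,\beta)&=(\alpha+3)^2+(\beta+3)^2-32,\\
f(\alpha,\beta)&=(\alpha+3)\big(\sqrt{10+6\alpha^2}-3\alpha\big)-\beta(\beta+3).
\end{align*}
If $\alpha,\beta\ge0$ and $Z(\alpha,\beta)=0$, then $f(\alpha,\beta)\ge0$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{10+6\alpha^2}$ and $t=(5+3\alpha)/2$, so that $s^2-t^2=\frac{15}4(\alpha-1)^2$. Expanding, we find
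$$
f+\frac58Z=(\alpha-1)^2\Big(\frac{15(\alpha+3)}{4(s+t)}-\frac78\Big)-\frac38(\beta-1)^2 .
$$
On the arc in question $0\le\alpha<2$. Hence $s\le\alpha+5$ and $s+t\le\frac52(\alpha+3)$, so the large bracket is at least $5/8$. Also, $Z=0$ means $(\alpha-1)(\alpha+7)=-(\beta-1)(\beta+7)$, which gives $|\beta-1|\le\frac97|\alpha-1|$. It remains to note that $\frac38\cdot\frac{81}{49}<\frac58$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Let $R=2$. The $T_{AA}$ are analytic. By \eqref{amp}, the lower bound can therefore fail only if $T_{AA}=O(\omega^6)$ for $n_A=1,2$ and both polarizations. Assume this. By \eqref{mie}, the quotient $v/u$ at $r=R$ then agrees with $\phi_n'/\phi_n$ to the following orders:
\begin{equation}\label{match}
\frac vu=\frac2R-\frac R5\,\omega^2+O(\omega^3)\quad(n=1),\qquad \frac vu=\frac3R+O(\omega)\quad(n=2).
\end{equation}

\emph{Step 1: reduction to $\omega=0$.} Let $m_n(r)=v/u$ for the TE solution of \eqref{ode} at $\omega=0$. It is positive on $(1,R]$ and satisfies
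\begin{equation}\label{riccati}
m_n'=n(n+1)b-am_n^2 .
\end{equation}
From now on $u$ is the TE solution for $n=1$ and $\omega=0$, rescaled so that $u(R)=R^2$. Tildes denote the corresponding TM quantities. The two polarizations are linked by $c=\tilde a$ and $\tilde c=a$.

Differentiating \eqref{ode} in $\omega^2$ shows that the $\omega^2$ coefficient of $(v/u)(R)$, for $n=1$, is $-u(R)^{-2}\int_1^Rcu^2$. Hence \eqref{match} gives
\begin{equation}\label{cond}
m_n(R)=\tilde m_n(R)=\frac{n+1}R\quad(n=1,2),\qquad \int_1^Ra\tilde u^2=\int_1^R\tilde au^2=\frac{R^5}5 .
\end{equation}

\emph{Step 2: two differential inequalities.} On $(1,R]$ define
$$
S=u^2(3m_1-m_2),\quad I=\int_1^ra\tilde u^2,\quad \Theta=u^2m_1,\quad \xi=\frac{u'}u=am_1,\quad y=u\tilde u .
$$
Define $\tilde S,\tilde I,\tilde\xi$ by exchanging the polarizations. The coefficient $b$ cancels when we differentiate $S$ using \eqref{riccati}:
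$$
S'=au^2\big(2m_1^2+(m_1-m_2)^2\big)=\xi\Big(6\Theta-4S+\frac{S^2}\Theta\Big),\qquad I'=\xi\,\frac{y^2}\Theta .
$$
Both $S$ and $\tilde S$ tend to $0$ as $r\to1$, so they are positive on $(1,R]$. By the inequality of arithmetic and geometric means,
$$
(SI)'=\xi\Big(6\Theta I+\frac{S(SI+y^2)}\Theta-4SI\Big)\ge\xi\Big(2\sqrt{6SI(SI+y^2)}-4SI\Big).
$$
The same holds with tildes. Set $\alpha=y^{-1}(5SI/3)^{1/2}$ and $\beta=y^{-1}(5\tilde S\tilde I/3)^{1/2}$. Since $y'/y=\xi+\tilde\xi$, we obtain, almost everywhere,
$$
\alpha'\ge\xi\big(\sqrt{10+6\alpha^2}-3\alpha\big)-\tilde\xi\alpha,\qquad
\beta'\ge\tilde\xi\big(\sqrt{10+6\beta^2}-3\beta\big)-\xi\beta .
$$
Thus $Z(r)=Z(\alpha(r),\beta(r))$ is locally Lipschitz on $(1,R]$, and
\begin{equation}\label{lyap}
Z'\ge2\xi f(\alpha,\beta)+2\tilde\xi f(\beta,\alpha).
\end{equation}

\emph{Step 3: the endpoints.} By \eqref{cond}, $S=\tilde S=3R^3$, $I=\tilde I=R^5/5$ and $y=R^4$ at $r=R$. So $\alpha(R)=\beta(R)=1$ and $Z(R)=0$.

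As $r\to1$, put $d=\int_1^ra$. The boundary conditions give $m_n\sim1/d$, $S\sim2u^2/d$ and $I\sim\tilde u^2d$. Hence $\alpha^2\to10/3$, and
$$
\liminf_{r\to1}Z\ge\big(3+\sqrt{10/3}\big)^2+9-32=\sqrt{120}-\tfrac{32}3>0 .
$$
Let $r_*\in(1,R]$ be the first zero of $Z$, and fix $r_1\in(1,r_*)$. On $[r_1,r_*]$ the functions $\alpha,\beta,\xi,\tilde\xi$ are bounded and $Z\ge0$. Moving $(\alpha,\beta)$ towards the origin by a distance at most $CZ$ brings it to the arc of Lemma \ref{lem:circle}. Since $f$ is smooth, $f(\alpha,\beta)$ and $f(\beta,\alpha)$ are at least $-CZ$. Now \eqref{lyap} gives $Z'\ge-CZ$ on $[r_1,r_*]$, so $Z(r_*)>0$. This contradiction proves the lower bound.

For the single layer, the static solutions with $n=1$ are multiples of $r^2-r^{-1}$ for TE and of $r^2+2r^{-1}$ for TM. Both give $v/u=1=2/R$ at $r=2$. The numerator in \eqref{mie} is even in $\omega$, so $w_A=O(\omega^2)$ for $n_A=1$. The upper bound follows from Lemma \ref{lem:mie} and \eqref{amp}.
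\end{proof}

In particular, the six-layer example computed in \cite{AKLLY} can meet the conditions of order two only approximately.

\subsection{Insulated wires}

Let $\Gamma_1,\dots,\Gamma_p$ be proper subarcs of pairwise disjoint, smooth, simple closed curves in $\Omega$. Parametrize the $j$th closed curve by arclength as $c_j(z)$, with $\Gamma_j=c_j([0,\ell_j])$. Choose a smooth periodic normal frame $\nu_1,\nu_2$ such that $(c_j',\nu_1,\nu_2)$ is orthonormal and positively oriented. For some $r_0>0$, the maps
$$
\Phi_j(z,y)=c_j(z)+y_1\nu_1(z)+y_2\nu_2(z),\qquad y\in\RR^2,\ |y|<r_0,
$$
are coordinates on disjoint subsets of $\Omega$. The matrix $D\Phi_j$ is orthogonal up to $O(|y|)$.

For small $\eta>0$, the $j$th \emph{wire} is the set $\{0\le z\le\ell_j,\ |y|<\eta\}$. Its \emph{sleeve} is $\{0\le z\le\ell_j,\ \eta\le|y|<2\eta\}$. The two ends of the wire are left bare. Given $\kappa\ge1$ and $\tau$ in a fixed compact subset of $(0,\infty)^p$, define
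\begin{equation}\label{sigma}
\sigma=\begin{cases}\kappa\tau_j\ell_j/\pi&\text{in the $j$th wire},\\ \eta^3&\text{in the sleeves},\\ 1-\kappa\eta^2&\text{elsewhere in }\Omega,\\ 1&\text{outside }\Omega.\end{cases}
\end{equation}

\begin{lemma}\label{lem:wire}
Let $\bF\in C_c^\infty(\RR^3)^3$ be real and divergence-free, and let $V_j=\int_{\Gamma_j}\bF\cdot dl$. There is a constant $C_\bF$, independent of $\kappa$, such that for each fixed $\kappa$,
\begin{equation}\label{wire}
\Big|\la\cP_\sigma\bF,\bF\ra-\kappa\eta^2\Big(\sum_j\tau_jV_j^2-\int_\Omega|\bF|^2\Big)\Big|\le C_\bF\,\eta^2+o(\eta^2)
\end{equation}
and $\|\cP_\sigma\bF\|=O(\eta)$ as $\eta\to0$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
The symbols $O$ and $o$ may depend on $\kappa$, while $C_\bF$ does not. We omit the index $j$ when working near one wire. For a smooth field $\bG$, define near $\Gamma$
$$
\varphi_\bG(z,y)=\int_0^z\bG(c(t))\cdot c'(t)\,dt+\bG(c(z))\cdot(y_1\nu_1+y_2\nu_2).
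$$
Then $\bG-\nabla\varphi_\bG$ vanishes on the curve, so it is $O(|y|)$.

\emph{Upper bound.} Let $v=Vz/\ell-\varphi_\bF$. Then $\bF+\nabla v=(V/\ell)\nabla z+O(|y|)$. Moreover, $v$ vanishes at both endpoints of $\Gamma$. Take a cutoff $\chi$ that equals $1$ on the wire, vanishes unless $-\eta<z<\ell+\eta$ and $|y|<2\eta$, and satisfies $|\nabla\chi|\le C/\eta$. Use $u=\sum_j\chi_jv_j$ in \eqref{var}.

The wire contributes $\kappa\eta^2\tau V^2+O(\eta^3)$ to $\int\sigma|\bF+\nabla u|^2$. In the sleeve we have $\nabla u=O(1/\eta)$ and $\sigma=\eta^3$, on a volume $O(\eta^2)$, which contributes $O(\eta^3)$. In the two end regions $v=O(\eta)$, so $\nabla u=O(1)$ on a volume $O(\eta^3)$. In the rest of $\Omega$ the integrand in \eqref{var} is $-\kappa\eta^2|\bF|^2$. Therefore
$$
\la\cP_\sigma\bF,\bF\ra\le\kappa\eta^2\Big(\sum_j\tau_jV_j^2-\int_\Omega|\bF|^2\Big)+O(\eta^3).
$$

\emph{Lower bound.} We first divert $\bF$ around the wires. Write $\bF=\nabla\times\bR$ with $\bR$ smooth. Take cutoffs $\chi_j$ that equal $1$ on the $j$th wire and its sleeve, are supported within distance $C\eta$ of $\Gamma_j$, and satisfy $|\nabla\chi_j|\le C/\eta$. Set
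$$
\bD_0=\bF-\sum_j\nabla\times\big(\chi_j(\bR-\nabla\varphi_\bR)\big),
$$
where $\varphi_\bR$ is formed along $\Gamma_j$ in the $j$th term. This field is divergence-free and vanishes in the wires and sleeves. The difference $\bD_0-\bF$ is bounded and supported in a volume at most $C\eta^2$, so $\|\bD_0-\bF\|_{L^2}\le C_\bF\eta$.

Next we send a unit flux through each wire and return it along the rest of the closed curve. Let $\varrho(z)=\eta+c_0\operatorname{dist}(z,[0,\ell])$, where $c_0>0$ is fixed and so small that $\varrho<r_0$. Define
$$
\bJ\circ\Phi=\frac{D\Phi}{\det D\Phi}\,\frac{(1,\varrho'y/\varrho)}{\pi\varrho^2}\quad\text{for }|y|<\varrho(z),
$$
and $\bJ=0$ elsewhere. This is the Piola transform of the axial field $\pi^{-1}(1,0,0)1_{\{|y|<1\}}$ under $(z,y)\mapsto\Phi(z,\varrho(z)y)$, so $\nabla\cdot\bJ=0$ in $\RR^3$. In its own wire, $\bJ=(\pi\eta^2)^{-1}(c'+O(\eta))$. It vanishes in the other wires and in all sleeves. Outside its wire, $\int|\bJ|^2\le C\int_{z\notin[0,\ell]}\varrho^{-2}dz\le C/\eta$.

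Use $\bD=\bD_0+\sum_j\kappa\eta^2\tau_jV_j\bJ_j$ in \eqref{var}. Over the $j$th wire,
$$
\int\big(2\bD\cdot\bF-\sigma^{-1}|\bD|^2\big)=\kappa\eta^2\tau_jV_j^2+O(\eta^3).
$$
In the sleeves $\bD=0$. The integral of $|\bF|^2$ over the wires and sleeves is at most $C_\bF\eta^2$. On the remaining set, the integrand in \eqref{var} is
$$
-|\bD-\bF|^2-(\sigma^{-1}-1)|\bD|^2 ,
$$
and the $L^2$ norm of $\bD-\bF$ there is at most $C_\bF\eta+O(\eta^{3/2})$. So this set contributes at least $-C_\bF\eta^2-\kappa\eta^2\int_\Omega|\bF|^2-o(\eta^2)$, after enlarging $C_\bF$. This proves \eqref{wire}.

Finally, the maximum in \eqref{var} exceeds the value at $\bD$ by $\int\sigma^{-1}|\bD^*-\bD|^2$. By the two bounds, this quantity is $O(\eta^2)$. As $\sigma=O(1)$ and $\|\bD-\bF\|_{L^2(\RR^3)}=O(\eta)$, we get $\|\bD^*-\bF\|_{L^2(\RR^3)}=O(\eta)$. Then $\|\cP_\sigma\bF\|=O(\eta)$ by \eqref{flux}.
\end{proof}

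\subsection{The cone generated by the wires}

For a piecewise smooth path $\Gamma$ in $\Omega$, not necessarily simple, consider the vectors of polynomials modulo $\omega^L$
$$
e^E(\Gamma)=\Big(\int_\Gamma\bE_A\cdot dl\Big)_{n_A\le L},\qquad e^H(\Gamma)=\Big(\int_\Gamma\bH_A\cdot dl\Big)_{n_A\le L}.
$$
Lemma \ref{lem:wire} leads to the following elements of $\cV$:
\begin{gather*}
K^E_\Gamma=e^E(\Gamma)\otimes e^E(\Gamma),\qquad K^H_\Gamma=e^H(\Gamma)\otimes e^H(\Gamma),\\
K_\Omega=\big(\la\bU_A,\bU_B\ra\big)_{n_A,n_B\le L}.
\end{gather*}

\begin{lemma}\label{lem:cone}
The element $K_\Omega$ is an interior point of the convex cone in $\cV$ generated by the $K_\Gamma^E$ and $K^H_\Gamma$, where $\Gamma$ runs over the polygonal paths in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero linear functional $\Lambda$ on $\cV$ with
$$
\Lambda(K^E_\Gamma)\ge0,\quad\Lambda(K^H_\Gamma)\ge0\quad\text{for all }\Gamma,\qquad\Lambda(K_\Omega)\le0 .
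$$
Write $\Lambda(K)=\sum_{j,A,B}\Lambda^j_{AB}K^j_{AB}$, where $K^j_{AB}$ is the coefficient of $\omega^j$ in $K_{AB}$. We take each $\Lambda^j$ symmetric, with $\Lambda^j_{AB}=0$ if $j\geq L$ or if $j$ has the wrong parity for $A,B$.

Let $\cE^E$ be the space of vectors $(e_A)$ of real polynomials modulo $\omega^L$ that are even for TM and odd for TE. Let $\cE^H$ be the space with the opposite parities. Then $e^E(\Gamma)\in\cE^E$ and $e^H(\Gamma)\in\cE^H$. On each space, $q(e,e)=\Lambda(e\otimes e)$ defines a symmetric bilinear form $q$.

\emph{Step 1: adding loops.} Let $\cE^E_1\subset\cE^E$ be the subspace of vectors without constant term. By Lemma \ref{lem:indep}, it is spanned by the vectors
$$
\big(\nu\cdot\nabla\times\bE_A(x)\big)_A=\big(\omega\,\nu\cdot\bH_A(x)\big)_A,\qquad x\in\Omega,\ \nu\in\RR^3 .
$$
By Stokes' theorem, each of these is the limit as $t\to0$ of $e^E$ over a square of side $t$ at $x$, with normal $\nu$, traversed $\lfloor|\nu|/t^2\rfloor$ times. Such loops can be attached to any path by segments traversed in both directions. Hence, for every $\Gamma$ and every $d\in\cE_1^E$, the vector $e^E(\Gamma)+d$ is a limit of vectors $e^E(\Gamma')$. In particular, $q$ is nonnegative on $e^E(\Gamma)+\cE_1^E$.

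By \eqref{MN}, the constant term of $e^E(\Gamma)$ has TM components $(n+1)(h_{nm}(x)-h_{nm}(x'))$, where $\Gamma$ goes from $x'$ to $x$. These constant terms span all constant vectors of $\cE^E$. So the $e^E(\Gamma)$ span $\cE^E$.

Now let $d\in\cE_1^E$ satisfy $q(d,d)=0$. The affine function $t\mapsto q(e^E(\Gamma)+td,e^E(\Gamma)+td)$ is nonnegative on $\RR$, so $q(d,e^E(\Gamma))=0$ for every $\Gamma$. We have shown that
\begin{equation}\label{null}
d\in\cE_1^E\ \text{ and }\ q(d,d)=0\quad\Longrightarrow\quad q(d,\cdot)=0\ \text{ on }\cE^E .
\end{equation}
The same holds for $\cE^H$.

\emph{Step 2: $\Lambda$ is static.} Let $j$ be the largest index with $\Lambda^j\ne0$, say $\Lambda^j_{AB}\ne0$, and suppose that $j\ge1$. Let $\mathbf 1_A$ and $\mathbf 1_B$ be the coordinate vectors. One of $\cE^E$, $\cE^H$ contains $\mathbf 1_B$. Since $j$ has the right parity for $A,B$, the same space contains $d=\omega^j\mathbf 1_A$. We have $q(d,d)=\Lambda^{2j}_{AA}=0$, because $2j>j$. Then \eqref{null} gives $\Lambda^j_{AB}=q(d,\mathbf 1_B)=0$, a contradiction. So only $\Lambda^0$ can be nonzero, and it does not couple TE with TM.

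\emph{Step 3: the static part.} Put $k_A=(n+1)h_{nm}$. With sums over TM indices, set
\begin{align*}
G(x,x')&=\sum\Lambda^0_{AB}\big(k_A(x)-k_A(x')\big)\big(k_B(x)-k_B(x')\big),\\
g^E(x)&=\sum\Lambda^0_{AB}\nabla k_A(x)\cdot\nabla k_B(x).
\end{align*}
Then $G(x,x')=\Lambda(K^E_\Gamma)\ge0$ for $x,x'\in\Omega$, where $\Gamma$ joins $x'$ to $x$. Since the $k_A$ are harmonic, $\Delta_xG(x,x')=2g^E(x)$. The function $G(\cdot,x')$ attains its minimum $0$ at $x'$, so $g^E\ge0$ in $\Omega$. In the same way, the TE indices give a function $g^H\ge0$.

But $\int_\Omega(g^E+g^H)=\Lambda(K_\Omega)\le0$, so $g^E=g^H=0$. Thus $G(\cdot,x')$ is harmonic and nonnegative in $\Omega$, with an interior zero. It therefore vanishes identically. Taking mixed derivatives gives $\sum\Lambda^0_{AB}\nabla k_A(x)\otimes\nabla k_B(x')=0$. By Lemma \ref{lem:indep}, the TM block of $\Lambda^0$ vanishes. So does the TE block, by the same argument. Hence $\Lambda=0$, a contradiction.
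\end{proof}

\subsection{Existence for every order}

\begin{theorem}\label{thm:exist}
For every $N\geq1$ there is a structure $(\mu,\epsilon)$, with $\mu$ and $\epsilon$ scalar and piecewise constant on finitely many regions, such that
$$
\|\Ainf[\mu,\epsilon,\omega]\|=O(\omega^{2N+3})\qquad\text{as }\omega\to0 .
$$
In particular, it is S-vanishing of order $N$ at low frequencies.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of the wires.} By Lemma \ref{lem:cone}, $K_\Omega$ lies inside a full-dimensional simplex whose vertices belong to the cone. Hence there are finitely many elements $K_1,\dots,K_p$, each of the form $K^E_{\Gamma_j}$ or $K^H_{\Gamma_j}$, that span $\cV$ and satisfy
$$
K_\Omega=\sum_j\tau_j^0K_j,\qquad\tau_j^0>0 .
$$
These two properties persist, with nearby $\tau^0_j$, under small changes of the $K_j$. Close up each path, move the vertices into general position in $\RR^3$, and round the corners. This changes the line integrals as little as we wish. So we may assume that the $\Gamma_j$ are subarcs of disjoint, smooth, simple closed curves in $\Omega$.

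A right inverse of $\tau\mapsto\sum\tau_jK_j$ provides a closed ball $\mathcal B=\{|k|\le s\}\subset\cV$, $s>0$, and an affine map $\tau:\mathcal B\to(0,\infty)^p$ such that
\begin{equation}\label{tau}
\sum_j\tau_j(k)K_j-K_\Omega=k\qquad(k\in\mathcal B).
\end{equation}
Define $\sigma_E$ by \eqref{sigma}, with $\tau=\tau(k)$, using the arcs for which $K_j=K^E_{\Gamma_j}$. Define $\sigma_H$ in the same way, using the other arcs. For fixed $\kappa$, the norm of $\cP$ is bounded uniformly in $k$ and in small $\eta$.

\emph{Step 2: the inclusion alone.} Let $W^0$ be given by \eqref{W} with all $w_A=0$, that is,
$$
W^0_{AB}=\la\cP\bU_B,\bU_A\ra+\sum_{m\ge1}\la\cP(\cG_\omega\cP)^m\bU_B,\bU_A\ra .
$$
Call an element of $\cH$ \emph{smooth} if it is the restriction of a divergence-free field in $C_c^\infty(\RR^3)^3$. Dilation about the centre of $\Omega$, mollification and truncation of a vector potential show that smooth elements are dense. The Taylor coefficients of the $\bU_A$ are pairs of smooth elements.

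Apply \eqref{wire} to sums and differences of these coefficients, and use \eqref{tau}. The first term of $W^0$ then contributes $\kappa\eta^2k$ to $[W^0]$, with an error at most $C_0\eta^2+o(\eta^2)$. Here $C_0$ is independent of $\kappa$. We fix $\kappa\geq1$ so large that $C_0/\kappa\le s/4$.

Since $\cG_0=0$, each Taylor coefficient of the remaining sum is a finite sum of terms
\begin{equation}\label{multiple}
\la\cG^{(j_1)}\cP\cdots\cG^{(j_m)}\cP\bX,\cP\bX'\ra,\qquad m\ge1,
\end{equation}
with $\bX,\bX'$ smooth. By Lemma \ref{lem:wire}, $\eta^{-1}\cP\bX$ and $\eta^{-1}\cP\bX'$ are bounded. By \eqref{wire}, $\la\cP\bX,\mathbf Y\ra=O(\eta^2)$ for every smooth $\mathbf Y$. So $\eta^{-1}\cP\bX$ tends weakly to $0$ along any sequence of pairs $(\eta,k)$ with $\eta\to0$. Since $\cG^{(j_m)}$ is compact, $\|\cG^{(j_m)}\cP\bX\|=o(\eta)$. Hence \eqref{multiple} is $o(\eta^2)$, uniformly in $k$. We can therefore fix $\eta$ so that
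\begin{equation}\label{close}
\big|(\kappa\eta^2)^{-1}[W^0]-k\big|\le s/2\qquad(k\in\mathcal B).
\end{equation}

\emph{Step 3: adding the core.} Choose a disc about $\omega=0$ on which $\|\cG_\omega\cP\|\le1/4$ for all $k$, and on which Lemma \ref{lem:mie} applies to bare balls. Let $W^\delta$ be given by \eqref{W} with $w_A=w^\delta_A$. As $\delta\to0$, Lemma \ref{lem:mie} shows that $w_A^\delta\to0$ and $\|\cS_\omega\|\to0$ uniformly on this disc. By Cauchy's estimates, $[W^\delta]\to[W^0]$ uniformly in $k$. Fix $\delta$ so that $\|\cS_\omega\cP\|\le1/8$ on the disc and $|[W^\delta]-[W^0]|\le\kappa\eta^2s/4$.

Now surround the conducting unit ball by the layers $\sigma_l$ of Lemma \ref{lem:layers}. On a possibly smaller disc, $w^{(l)}_A\to w_A^\delta$ for each $A$, and $|w_A^{(l)}|\le Cn_A^3(5/4)^{2n_A+1}$ for all $l$. By dominated convergence, the corresponding operators $\cS_\omega$ converge in norm, uniformly on that disc. For large $l$, Proposition \ref{prop:W} thus applies to the structure formed by the layers and the inclusion. Its scattering coefficients $W$ satisfy $|[W]-[W^\delta]|\le\kappa\eta^2s/4$ for all $k$. Fix such an $l$. Together with \eqref{close}, this gives
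$$
\big|(\kappa\eta^2)^{-1}[W]-k\big|\le s\qquad(k\in\mathcal B).
$$

\emph{Step 4: exact cancellation.} The geometry is now fixed, and $k$ changes only the positive constants in the wires. So $\cP$, and hence $[W]$, depends continuously on $k$. The map
$$
k\longmapsto k-(\kappa\eta^2)^{-1}[W]
$$
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $[W]=0$. Lemma \ref{lem:jet} completes the proof.
\end{proof}

\section{Enhancement of near cloaking}

We use the change of variables of \cite{AKLLY}. For $0<\rho<1$, let $F_\rho$ be the radial map that is the identity for $|x|\ge2$, sends the radii $\rho,2\rho,2$ to $1,3/2,2$, and is affine in the radius between them. For a structure $(\mu,\epsilon)$, define on $\{|y|>1\}$
$$
\mu_\rho(y)=\frac{DF_\rho(x)\,\mu(x/\rho)\,DF_\rho(x)^T}{\det DF_\rho(x)},\qquad x=F_\rho^{-1}(y),
$$
and define $\epsilon_\rho$ in the same way. The pair $(\mu_\rho,\epsilon_\rho)$ is the near cloak. It is lined by a perfect conductor on $|y|=1$, so the contents of the unit ball do not affect the exterior field. The following identity is the one used in \cite[Section 5]{AKLLY}.

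\begin{lemma}\label{lem:change}
We have $\Ainf[\mu_\rho,\epsilon_\rho,\omega]=\Ainf[\mu,\epsilon,\rho\omega]$.
\end{lemma}

\begin{proof}
If $(\bE,\bH)$ solves \eqref{maxwell} at frequency $\rho\omega$, then $(\bE,\bH)(x/\rho)$ solves the equations in $|x|>\rho$ at frequency $\omega$, with coefficients $\mu(x/\rho)$ and $\epsilon(x/\rho)$. The factor $e^{i\omega|x|}/(\omega|x|)$ is invariant under this scaling, so the amplitude is unchanged. Now apply $\bF\mapsto(DF_\rho^{-T}\bF)\circ F_\rho^{-1}$ to both fields. Since $F_\rho$ is bi-Lipschitz, this gives a solution of \eqref{maxwell} for $(\mu_\rho,\epsilon_\rho)$. It does not alter the fields in $|x|>2$.
\end{proof}

Combining Lemma \ref{lem:change} with Theorems \ref{thm:exist} and \ref{thm:radial}, we obtain our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $N\ge1$ there are a scalar, piecewise constant structure $(\mu,\epsilon)$ and constants $C_N,t_N>0$, all independent of $\rho$ and $\omega$, such that
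$$
\big|\Ainf[\mu_\rho,\epsilon_\rho,\omega](\mathbf c,\theta;\hat x)\big|\le C_N(\rho\omega)^{2N+3}
$$
for all $0<\rho<1$, all $0<\omega\le t_N/\rho$, and all $\mathbf c,\theta,\hat x$.
\item[(ii)] For every radial structure $(\mu,\epsilon)$ there are $c,t_0>0$ such that
$$
\|\Ainf[\mu_\rho,\epsilon_\rho,\omega]\|\ge c\,(\rho\omega)^5
$$
for all $0<\rho<1$ and $0<\omega\le t_0/\rho$. The exponent $5$ is attained by the single layer $\mu=17/14$, $\epsilon=7/10$.
\end{enumerate}
\end{theorem}

\section{Conclusion}

A fixed coating of the conducting core can make the visibility of an electromagnetic near cloak smaller than any prescribed power of $\rho$, over any bounded band of frequencies. Radial coatings stop at $\rho^5$, and insulated wires overcome this barrier.

The construction is qualitative. We give no bounds for the number of wires, the contrast, $C_N$ or $t_N$ in terms of $N$, and we do not claim that one structure works for all $N$. As in \cite{AKLLY}, the materials are ideal nondispersive ones whose parameters may be smaller than those of the background.

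\begin{thebibliography}{99}

\bibitem{AAHWY} T. Abbas, H. Ammari, G. Hu, A. Wahab, and J. C. Ye, Two-dimensional elastic scattering coefficients and enhancement of nearly elastic cloaking, arXiv:1606.08070.

\bibitem{AE} A. Al\`u and N. Engheta, Achieving transparency with plasmonic and metamaterial coatings, Phys. Rev. E 72 (2005), 016623.

\bibitem{AKLL1} H. Ammari, H. Kang, H. Lee, and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, Comm. Math. Phys. 317 (2013), 253--266.

\bibitem{AKLL2} H. Ammari, H. Kang, H. Lee, and M. Lim, Enhancement of near-cloaking. Part II: The Helmholtz equation, Comm. Math. Phys. 317 (2013), 485--502.

\bibitem{AKLLY} H. Ammari, H. Kang, H. Lee, M. Lim, and S. Yu, Enhancement of near cloaking for the full Maxwell equations, SIAM J. Appl. Math. 73 (2013), 2055--2076; arXiv:1212.5685.

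\bibitem{BL} G. Bao and H. Liu, Nearly cloaking the full Maxwell equations, arXiv:1210.2447.

\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, and S. A. Nazarov, Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions, arXiv:1410.8382.

\bibitem{CS} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, Math. Models Methods Appl. Sci. 12 (2002), 1153--1176.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{DLT} Y. Deng, H. Liu, and L. Tao, Exact high-order GPT cancellation in noncircular multilayers, arXiv:2609.08924.

\bibitem{GL} E. Gemida and M. Lim, Cloaking laminate design based on GPT-vanishing structures, arXiv:2601.17932.

\bibitem{GT} T. Ghosh and A. Tarikere, Approximate isotropic cloak for the Maxwell equations, arXiv:1705.01390.

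\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann, Isotropic transformation optics: approximate acoustic and quantum cloaking, New J. Phys. 10 (2008), 115024.

\bibitem{GLU} A. Greenleaf, M. Lassas, and G. Uhlmann, On nonuniqueness for Calder\'on's inverse problem, Math. Res. Lett. 10 (2003), 685--693.

\bibitem{Kh} E. Ya. Khruslov, Homogenized models of composite media, in \emph{Composite Media and Homogenization Theory}, Birkh\"auser, Boston, 1991.

\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius, and M. I. Weinstein, Cloaking via change of variables in electric impedance tomography, Inverse Problems 24 (2008), 015016.

\bibitem{MS} G. W. Milton and P. Seppecher, Electromagnetic circuits, arXiv:0805.1079.

\bibitem{NT} H.-M. Nguyen and L. Tran, Approximate cloaking for electromagnetic waves via transformation optics: cloaking vs infinite energy, arXiv:1811.00406.

\bibitem{PSS} J. B. Pendry, D. Schurig, and D. R. Smith, Controlling electromagnetic fields, Science 312 (2006), 1780--1782.

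\bibitem{SD} F. Sun and Y. Deng, Existence and uniqueness of generalized polarization tensors vanishing structures, arXiv:2412.18809.

\end{thebibliography}

\end{document}
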